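\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\Csc}{\operatorname{Conv}_{\rm sc}(\R^n)}
\newcommand{\Cf}{\operatorname{Conv}(\R^n;\R)}
\newcommand{\VConv}{\operatorname{VConv}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Hess}{\mathrm D^2}
\newcommand{\cR}{\mathcal R}
\newcommand{\oZ}{\mathrm Z}
\newcommand{\bZ}{\bar{\mathrm Z}}
\newcommand{\oV}{\mathrm V}
\newcommand{\oW}{\mathrm W}
\renewcommand{\d}{\,\mathrm d}

\begin{document}

\title[Cauchy--Kubota Formulas and the Hadwiger Theorem]{Short Proofs of the Cauchy--Kubota Formulas\\ and the Hadwiger Theorem on Convex Functions}
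\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The functional Cauchy--Kubota formulas of Colesanti, Ludwig and Mussnig are derived from the divergence theorem on a half-ball. The corresponding Hadwiger theorem on convex functions is proved by evaluating valuations on polynomials. The two arguments are independent, and neither uses smooth valuations, curvature measures or a Klain--Schneider theorem.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

By Hadwiger's theorem \cite{Hadwiger}, the intrinsic volumes span the space of continuous, rigid motion invariant valuations on convex bodies in $\R^n$. By the Cauchy--Kubota formulas, the $j$th intrinsic volume of a body is proportional to the mean volume of its $j$-dimensional projections (see \cite{Schneider}). Colesanti, Ludwig and Mussnig \cite{CLM1,CLM2} extended both results to convex functions. This article gives short proofs of their theorems.

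Write $\Csc$ for the space of lower semicontinuous, convex functions $u\colon\R^n\to(-\infty,\infty]$ with $u\not\equiv\infty$ and $u(x)/|x|\to\infty$ as $|x|\to\infty$, with the topology of epi-convergence. A real-valued functional $\oZ$ on a space of functions is a \emph{valuation} if
\[
\oZ(u\vee w)+\oZ(u\wedge w)=\oZ(u)+\oZ(w)
\]
whenever $u$, $w$, their maximum $u\vee w$ and their minimum $u\wedge w$ all lie in the space. It is \emph{epi-translation invariant} if translating the epi-graph of $u$ does not change $\oZ(u)$, and \emph{rotation invariant} if $\oZ(u\circ\vartheta)=\oZ(u)$ for all $\vartheta\in\operatorname{SO}(n)$.

Let $C_b((0,\infty))$ consist of the continuous functions on $(0,\infty)$ with bounded support. For $l\in\mathbb Z$ and $\zeta\in C_b((0,\infty))$, put
\[
\cR^l\zeta(s):=s^l\zeta(s)+l\int_s^\infty t^{l-1}\zeta(t)\d t\qquad(s>0).
\]
For $0\le j<n$, the class $D_j^n$ consists of those $\zeta\in C_b((0,\infty))$ for which, as $s\to0^+$, the term $s^{n-j}\zeta(s)$ tends to $0$ and $\int_s^\infty t^{n-j-1}\zeta(t)\d t$ has a finite limit. We put $D_n^n:=C_c([0,\infty))$ and regard it as a subset of $C_b((0,\infty))$.

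Let $\kappa_j$ be the volume of the unit ball $B^j$, with $\kappa_0=1$. The Grassmannian $\G(n,j)$ of $j$-dimensional subspaces carries its invariant probability measure. For $E\in\G(n,j)$ and $x\in E$, set $\proj_Eu(x):=\min_{z\in E^\perp}u(x+z)$. We write $\dom u$ for the set where $u$ is finite, $[A]_j$ for the $j$th elementary symmetric function of the eigenvalues of $A$, and $C^2_+(\R^n)$ for the class of $C^2$ functions with positive definite Hessian.

The first theorem constructs the \emph{functional intrinsic volumes} and represents them explicitly.

\begin{theorem}[\cite{CLM1}, Theorem 1.2, and \cite{CLM2}, Theorem 1.6]\label{thm:rep}
Let $0\le j\le n$ and $\zeta\in D_j^n$. There is exactly one continuous, epi-translation and rotation invariant valuation $\oV^n_{j,\zeta}$ on $\Csc$ that satisfies
\begin{equation}\label{eq:def}
\oV^n_{j,\zeta}(u)=\int_{\R^n}\zeta(|\nabla u(x)|)\,[\Hess u(x)]_{n-j}\d x
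\end{equation}
for $u\in\Csc\cap C^2_+(\R^n)$. It is $\Or(n)$ invariant, and for every $u\in\Csc$,
\begin{equation}\label{eq:rep}
\oV^n_{j,\zeta}(u)=\frac{\kappa_n}{\kappa_j}\binom nj\int_{\G(n,j)}\int_{\dom(\proj_Eu)}(\cR^{n-j}\zeta)(|\nabla\proj_Eu(x)|)\d x\d E.
\end{equation}
\end{theorem}

\noindent
For $j=0$, the integral in \eqref{eq:def} is the limit of the integrals over $\{|\nabla u|>\varepsilon\}$ as $\varepsilon\to0^+$, and a double integral as in \eqref{eq:rep} stands for the value of its density at $0$. Accordingly, $\oV^0_{0,\xi}:=\xi(0)$. An $\Or(k)$ invariant functional is applied to functions on $E\in\G(n,k)$ by identifying $E$ isometrically with $\R^k$.

The main results of \cite{CLM2} are the following Cauchy--Kubota formulas and the corresponding form of the Hadwiger theorem.

\begin{theorem}[\cite{CLM2}, Theorem 1.5]\label{thm:ck}
Let $0\le j\le k<n$ and $\zeta\in D^n_j$. Then the function $\xi:=\kappa_{n-k}\binom{n-j}{k-j}^{-1}\cR^{n-k}\zeta$ lies in $D^k_j$, and for every $u\in\Csc$,
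\[
\oV^n_{j,\zeta}(u)=\frac{\kappa_n}{\kappa_k\kappa_{n-k}}\binom nk\int_{\G(n,k)}\oV^k_{j,\xi}(\proj_Eu)\d E.
\]
\end{theorem}

\begin{theorem}[\cite{CLM2}, Theorem 1.7]\label{thm:had}
Let $n\ge2$. The continuous, epi-translation and rotation invariant valuations on $\Csc$ are precisely the functionals
\[
u\mapsto\sum_{j=0}^n\int_{\G(n,j)}\int_{\dom(\proj_Eu)}\alpha_j(|\nabla\proj_Eu(x)|)\d x\d E
\]
with $\alpha_0,\dots,\alpha_n\in C_c([0,\infty))$. Equivalently, they are the sums $\sum_{j=0}^n\oV^n_{j,\zeta_j}$ with $\zeta_j\in D^n_j$.
\end{theorem}

The direct proof of Theorem \ref{thm:ck} in \cite{CLM2} passes to level sets. It combines an integration by parts formula from \cite{CLM1}, based on work of Reilly \cite{Reilly}, with a projection formula for curvature measures. A second proof in \cite{CLM2} uses the classification from \cite{CLM1}. Hug, Mussnig and Ulivelli \cite{HMU} deduced Kubota formulas for mixed Monge--Amp\`ere measures, with general integrands, from formulas for mixed area measures. These are linked to \eqref{eq:def} by a result of \cite{CLM3}. Our proof also uses Reilly's divergence-free matrix fields, but it only compares their flux through a disc and through a hemisphere, as in the proof of Cauchy's surface area formula.

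In \cite{CLM2}, Theorem \ref{thm:had} is deduced from the classification in \cite{CLM1}, whose proof follows Hadwiger's original one. The later proofs in \cite{CLM4} and by Knoerr \cite{KnSing} first classify smooth valuations and then approximate. The first of them adapts Klain's approach \cite{Klain}, and the second works with differential forms. Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO} treat the related zonal valuations on convex bodies in the same two stages, and conclude that these are determined by their values on cones.

We reverse this order. Proposition \ref{prop:unique} shows directly that a homogeneous, rotation invariant valuation is determined by its values on a one-parameter family of radial functions, and the classification follows. The key step is to insert $|x|^2$ in all but one of the arguments of the polarized valuation. What remains is a rotation invariant \emph{linear} functional on polynomials, and such a functional is determined by its values on the powers of $|x|^2$.

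Apart from duality, we quote only two results on valuations, both from \cite{CLM0}: the homogeneous decomposition with its polarization, and the description of valuations of degree $n$. Neither involves rotations, and the proofs in \cite{CLM1,CLM4} also start from them. They are stated in Section \ref{se:prelim}. Theorems \ref{thm:rep} and \ref{thm:ck} are proved in Section \ref{se:ck}, and Theorem \ref{thm:had} in Section \ref{se:had}.

\section{Preliminaries}\label{se:prelim}

\subsection{Convex Functions}
For the standard facts in this subsection, see \cite{RW} and \cite{Figalli}. Let $\Cf$ be the space of convex functions $v\colon\R^n\to\R$ with the topology of locally uniform convergence. Convex conjugation, $u^*(x):=\sup_y(\langle x,y\rangle-u(y))$, is a homeomorphism from $\Csc$ onto $\Cf$, and $u^{**}=u$. Directly from the definitions,
\begin{equation}\label{eq:proj}
(\proj_Eu)^*=u^*|_E,
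\end{equation}
where the conjugate on the left is taken in $E$. Conjugation maps $\Csc\cap C^2_+(\R^n)$ onto itself. For $u$ in this class, $\nabla u$ is a diffeomorphism of $\R^n$ with inverse $\nabla u^*$. Since $[A]_{n-j}=[A^{-1}]_j\det A$, a change of variables gives
\begin{equation}\label{eq:change}
\int_{\R^n}\zeta(|\nabla u(x)|)\,[\Hess u(x)]_{n-j}\d x=\int_{\R^n}\zeta(|x|)\,[\Hess u^*(x)]_j\d x.
\end{equation}

The \emph{Monge--Amp\`ere measure} of $v\in\Cf$ is characterized by
\begin{equation}\label{eq:ma}
\int_{\R^n}\phi(x)\d\MA(v;x)=\int_{\dom v^*}\phi(\nabla v^*(y))\d y\qquad(\phi\in C_c(\R^n)).
\end{equation}
If $v$ is $C^2$, this measure has density $\det\Hess v$. For $t\ge0$, let
\[
v_t(x):=\max\{|x|-t,0\}.
\]
The conjugates of $|\cdot-z|$ and $v_t$ have domain $B^n$, where they equal $\langle z,y\rangle$ and $t|y|$, respectively. Hence, for $z\in\R^n$ and $\alpha\in C_c([0,\infty))$,
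\begin{equation}\label{eq:ex}
\MA(|\cdot-z|;\cdot)=\kappa_n\delta_z,\qquad\int_{\R^n}\alpha(|x|)\d\MA(v_t;x)=\kappa_n\alpha(t).
\end{equation}

We need two elementary facts on polynomials.

\begin{lemma}\label{le:dense}
The polynomials in $\Csc\cap C^2_+(\R^n)$ are dense in $\Cf$.
\end{lemma}

\begin{proof}
After mollifying and adding a small multiple of $|x|^2$, it suffices to approximate a function $v\in C^2_+(\R^n)$. Given $R,\varepsilon>0$, the Weierstrass theorem for the $C^2$ norm gives a polynomial $p$ with $|p-v|<\varepsilon$ and $\Hess p>0$ on $2RB^n$. The polynomial $g_m(x):=(|x|/2R)^{2m}$ satisfies
\[
\Hess g_m(x)\ge\frac m{2R^2}\Big(\frac{|x|}{2R}\Big)^{2m-2}I.
\]
For large $m$, this dominates $\Hess p$ outside $2RB^n$. Hence $p+g_m\in\Csc\cap C^2_+(\R^n)$ for large $m$, and $|p+g_m-v|<\varepsilon+4^{-m}$ on $RB^n$.
\end{proof}

\begin{lemma}\label{le:powers}
The powers $\langle a,x\rangle^d$ with $a\in\sn$ span the homogeneous polynomials of degree $d$ on $\R^n$. The $d$th powers of affine functions span the polynomials of degree at most $d$.
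\end{lemma}

\begin{proof}
If a linear functional $L$ annihilates all $\langle a,x\rangle^d$, then the polynomial $a\mapsto\sum_{|\beta|=d}\frac{d!}{\beta!}a^\beta L(x^\beta)$ vanishes identically, so $L(x^\beta)=0$ for all $|\beta|=d$. For the second claim, apply the first in $\R^{n+1}$ and put $x_{n+1}=1$.
\end{proof}

\subsection{Valuations on Convex Functions}\label{se:val}
Let $\VConv(\R^n)$ be the space of continuous valuations on $\Cf$ whose values do not change when an affine function is added. Let $\VConv_j(\R^n)$ be the subspace where $\oZ(\lambda v)=\lambda^j\oZ(v)$ for $\lambda>0$. A functional $\oZ$ on $\Csc$ is a continuous, epi-translation invariant valuation if and only if $v\mapsto\oZ(v^*)$ lies in $\VConv(\R^n)$; see \cite{CLMH} and \cite[Section 1.3]{CLM0}. Conjugation commutes with orthogonal maps, so we may work on $\Cf$ throughout.

\begin{theorem}[\cite{CLM0}, Theorem 4 and Section 6]\label{thm:dec}
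We have $\VConv(\R^n)=\bigoplus_{j=0}^n\VConv_j(\R^n)$. For $j\ge1$ and $\oZ\in\VConv_j(\R^n)$, there is a symmetric map $\bZ\colon\Cf^j\to\R$, additive and positively homogeneous in each argument, such that $\oZ(v)=\bZ(v,\dots,v)$.
\end{theorem}

\noindent
It follows that $j!\,\bZ(w_1,\dots,w_j)$ is the coefficient of $\lambda_1\cdots\lambda_j$ in $\oZ(\lambda_1w_1+\dots+\lambda_jw_j)$. In particular, $\bZ$ is rotation invariant if $\oZ$ is. We extend $\bZ$ multilinearly to differences of convex functions.

\begin{theorem}[\cite{CLM0}, Theorem 5]\label{thm:top}
For $n\ge1$, the elements of $\VConv_n(\R^n)$ are precisely the functionals $v\mapsto\int_{\R^n}\phi(x)\d\MA(v;x)$ with $\phi\in C_c(\R^n)$.
\end{theorem}

For $1\le j\le n$ and $\alpha\in C_c([0,\infty))$, define
\[
\oW^n_{j,\alpha}(v):=\int_{\G(n,j)}\int_E\alpha(|x|)\d\MA(v|_E;x)\d E,
\]
where the Monge--Amp\`ere measure is taken in $E$, and put $\oW^n_{0,\alpha}:=\alpha(0)$. By \eqref{eq:proj} and \eqref{eq:ma},
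\begin{equation}\label{eq:Wdual}
\oW^n_{j,\alpha}(u^*)=\int_{\G(n,j)}\int_{\dom(\proj_Eu)}\alpha(|\nabla\proj_Eu(x)|)\d x\d E.
\end{equation}

\begin{lemma}\label{le:W}
The functional $\oW^n_{j,\alpha}$ lies in $\VConv_j(\R^n)$ and is $\Or(n)$ invariant. If $j\ge1$, then $\oW^n_{j,\alpha}(v_t)=\kappa_j\alpha(t)$ for $t\ge0$.
\end{lemma}

\begin{proof}
We may assume $j\ge1$. By Theorem \ref{thm:top}, $\oW^j_{j,\alpha}\in\VConv_j(\R^j)$. We have
\[
\oW^n_{j,\alpha}(v)=\int_{\Or(n)}\oW^j_{j,\alpha}\big((v\circ\vartheta)|_{\R^j}\big)\d\vartheta,
\]
with respect to the Haar probability measure. The integrand is jointly continuous in $(\vartheta,v)$ and lies in $\VConv_j(\R^n)$ for each $\vartheta$. As $\Or(n)$ is compact, the first claim follows. The second is \eqref{eq:ex} in dimension $j$.
\end{proof}

\section{Cauchy--Kubota Formulas}\label{se:ck}

\subsection{The Integral Transform}
The following properties of $\cR^l$ go back to \cite{CLM2}. We include a proof.

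\begin{lemma}\label{le:R}
For $l,m\in\mathbb Z$, we have $\cR^l\cR^m=\cR^{l+m}$ on $C_b((0,\infty))$. For $0\le j\le n$, a function $\zeta\in C_b((0,\infty))$ lies in $D^n_j$ if and only if $\cR^{n-j}\zeta\in C_c([0,\infty))$.
\end{lemma}

\begin{proof}
If $\zeta$ is $C^1$, then $\cR^l\zeta$ is the unique function with bounded support and derivative $s^l\zeta'(s)$. This gives the first claim for such $\zeta$. It extends to all $\zeta$ by uniform approximation on $[s,\infty)$ with a common bound on the supports.

For the second claim, we may assume $l:=n-j\ge1$, and necessity is clear. If $\alpha:=\cR^l\zeta$ lies in $C_c([0,\infty))$, then $\zeta=\cR^{-l}\alpha$, so by dominated convergence
\[
s^l\zeta(s)=\alpha(s)-l\int_1^\infty\tau^{-l-1}\alpha(s\tau)\d\tau\to0\qquad(s\to0^+).
\]
Hence $l\int_s^\infty t^{l-1}\zeta(t)\d t=\alpha(s)-s^l\zeta(s)\to\alpha(0)$.
\end{proof}

\subsection{Smooth Functions}
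We begin with the case where $\zeta$ is replaced by the characteristic function of an interval $[0,r]$.

\begin{lemma}\label{le:ball}
If $1\le j\le n$, $v\in C^2(\R^n)$ and $r>0$, then
\[
\int_{rB^n}[\Hess v]_j\d x=\frac{\kappa_n}{\kappa_j}\binom nj\,r^{n-j}\int_{\G(n,j)}\int_{E\cap rB^n}\det\Hess(v|_E)\d x\d E.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=j$ being trivial. Let $n>j$. By mollification, we may assume that $v$ is smooth. Let $T(x)$ be the coefficient of $t^{n-1-j}$ in the cofactor matrix of $\Hess v(x)+tI$. This matrix is symmetric. For $\eta\in\sn$, computing in an orthonormal basis containing $\eta$, and in an eigenbasis of $\Hess v$, gives
\[
\langle T\eta,\eta\rangle=[\Hess(v|_{\eta^\perp})]_j\ \text{ on }\eta^\perp,\qquad\operatorname{tr}T=(n-j)[\Hess v]_j.
\]
The cofactor matrix of the Jacobian matrix of a smooth map has divergence-free rows \cite[Section 8.1.4]{Evans}. Applied to $\nabla v(x)+tx$, this shows that $\operatorname{div}(T\eta)=0$ and $\operatorname{div}(Tx)=\operatorname{tr}T$.

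Write $\nu=x/r$ on $r\sn$, and integrate over spheres with respect to surface measure. The divergence theorem for $T\eta$ on a half-ball gives
\[
\int_{\eta^\perp\cap rB^n}\langle T\eta,\eta\rangle\d x=\int_{r\sn\cap\{\langle x,\eta\rangle>0\}}\langle T\eta,\nu\rangle\d x.
\]
Integrate over $\eta\in\sn$, use $\int_{\{\langle\nu,\eta\rangle>0\}}\eta\d\eta=\kappa_{n-1}\nu$, and apply the divergence theorem to $Tx$:
\[
n\kappa_n\int_{\G(n,n-1)}\int_{H\cap rB^n}[\Hess(v|_H)]_j\d x\d H
=\kappa_{n-1}\int_{r\sn}\langle T\nu,\nu\rangle\d x
=\frac{(n-j)\kappa_{n-1}}r\int_{rB^n}[\Hess v]_j\d x.
\]
Now apply the induction hypothesis in each hyperplane $H$. A uniformly distributed subspace of a uniformly distributed subspace is uniformly distributed, and $\frac n{n-j}\binom{n-1}j=\binom nj$. This gives the claim.
\end{proof}

\begin{proposition}\label{prop:smooth}
If $0\le j\le n$, $\zeta\in D^n_j$ and $v\in\Cf\cap C^2(\R^n)$, then
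\[
\int_{\R^n}\zeta(|x|)\,[\Hess v(x)]_j\d x=\frac{\kappa_n}{\kappa_j}\binom nj\,\oW^n_{j,\cR^{n-j}\zeta}(v).
\]
\end{proposition}

\begin{proof}
The case $j=n$ is trivial. For $j=0$, both sides equal $n\kappa_n\lim_{s\to0^+}\int_s^\infty t^{n-1}\zeta(t)\d t$. Otherwise put $l:=n-j$. The left side converges absolutely because $s^l\zeta(s)$ is bounded and $l<n$.

Let $g(r)$ be the double integral in Lemma \ref{le:ball}. Polar coordinates show that $g\in C^1([0,\infty))$, that $g(0)=0$, and that $\oW^n_{j,\alpha}(v)=\int_0^\infty\alpha(r)g'(r)\d r$. By Lemma \ref{le:ball}, the left side equals $\frac{\kappa_n}{\kappa_j}\binom nj\int_0^\infty\zeta(r)(r^lg(r))'\d r$. With $\rho(r):=l\int_r^\infty t^{l-1}\zeta(t)\d t$, we have
\[
\zeta(r)\,(r^lg(r))'=\cR^l\zeta(r)\,g'(r)-(\rho g)'(r).
\]
The last term integrates to zero, since $\rho$ is bounded with bounded support and $g(0)=0$.
\end{proof}

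\subsection{Proof of Theorem \ref{thm:rep}}
By Lemma \ref{le:R}, we may define
\begin{equation}\label{eq:VW}
\oV^n_{j,\zeta}(u):=\frac{\kappa_n}{\kappa_j}\binom nj\,\oW^n_{j,\cR^{n-j}\zeta}(u^*).
\end{equation}
This is a continuous, epi-translation and $\Or(n)$ invariant valuation by Lemma \ref{le:W} and duality. It satisfies \eqref{eq:rep} by \eqref{eq:Wdual}, and \eqref{eq:def} by \eqref{eq:change} and Proposition \ref{prop:smooth}. It is unique because, by Lemma \ref{le:dense} and conjugation, $\Csc\cap C^2_+(\R^n)$ is dense in $\Csc$.\qed

\subsection{Proof of Theorem \ref{thm:ck}}
Put $\alpha:=\cR^{n-j}\zeta$. By Lemma \ref{le:R}, $\cR^{k-j}\xi=\kappa_{n-k}\binom{n-j}{k-j}^{-1}\alpha$, and hence $\xi\in D^k_j$. By \eqref{eq:VW} in dimension $k$ and \eqref{eq:proj},
\[
\oV^k_{j,\xi}(\proj_Eu)=\frac{\kappa_k\kappa_{n-k}}{\kappa_j}\binom kj\binom{n-j}{k-j}^{-1}\oW^k_{j,\alpha}(u^*|_E).
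\]
The mean of $\oW^k_{j,\alpha}(u^*|_E)$ over $E\in\G(n,k)$ is $\oW^n_{j,\alpha}(u^*)$. The claim now follows from \eqref{eq:VW} and $\binom nk\binom kj=\binom nj\binom{n-j}{k-j}$.\qed

\section{The Hadwiger Theorem}\label{se:had}

\subsection{Radial Functions}
The conjugates of the functions $v_t$ already serve as test functions in \cite{CLM1,CLM2}. They determine a homogeneous valuation on all radial functions.

\begin{lemma}\label{le:radial}
Let $j\ge1$. If $\,\oZ\in\VConv_j(\R^n)$ vanishes on every $v_t$, then it vanishes on every radial function in $\Cf$.
\end{lemma}

\begin{proof}
Up to a constant, a radial convex function is a limit of functions $v=\sum_{i=1}^m\lambda_iv_{t_i}$ with $\lambda_i>0$ and $0\le t_1<\dots<t_m$. We show $\oZ(v)=0$ by induction on $m$, starting from $\oZ(0)=0$. Let $w:=v-\lambda_mv_{t_m}$ and $a:=\sum_{i<m}\lambda_i$, and let $b$ be the value of $w$ at $|x|=t_m$. Then $w\le b$ on $t_mB^n$ and $w=b+av_{t_m}$ outside this ball. Therefore
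\[
v\wedge(b+av_{t_m})=w,\qquad v\vee(b+av_{t_m})=b+(a+\lambda_m)v_{t_m}.
\]
The valuation property gives $\oZ(v)=\oZ(w)=0$.
\end{proof}

\subsection{A Uniqueness Result}
Steps 1 and 3 below are a polynomial version of Knoerr's method of restricting valuations to subspaces, which uses exponentials and the Fourier--Laplace transform \cite{KnUnit,KnPW}; see also the use of zonoids in \cite{Klain,CLM4}. Step 2 is in the spirit of Hadwiger's characterization of the mean width by rotation means \cite{Hadwiger}.

\begin{proposition}\label{prop:unique}
Let $n\ge2$ and $1\le j\le n$. If $\,\oZ\in\VConv_j(\R^n)$ is rotation invariant and $\oZ(v_t)=0$ for all $t\ge0$, then $\oZ=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Functions of $j$ variables.}
For $E\in\G(n,j)$, let $P_E$ be the orthogonal projection onto $E$. The functional $w\mapsto\oZ(w\circ P_E)$ lies in $\VConv_j(E)$, so by Theorem \ref{thm:top} it is given by a density $\phi_E\in C_c(E)$. By \eqref{eq:ex}, $\kappa_j\phi_E(z)=\oZ(|P_E(\cdot)-z|)$ for $z\in E$. Since $n\ge2$, any two pairs $(E,z)$ with $z\in E$ and the same value of $|z|$ differ by a rotation. Thus there is one function $\phi\in C_c([0,\infty))$ such that
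\begin{equation}\label{eq:restr}
\oZ(w\circ P_E)=\int_E\phi(|x|)\d\MA(w;x)
\end{equation}
for every $E\in\G(n,j)$ and every convex $w\colon E\to\R$.

\emph{Step 2: The function $\phi$ vanishes.}
Let $q(x):=|x|^2$ and fix $m\ge1$. By Lemma \ref{le:powers}, $q^m$ is a finite sum $\sum_ic_i\langle a_i,x\rangle^{2m}$ with $a_i\in\sn$ and $c_i\in\R$. Integrating over $\sn$ shows that $\sum_ic_i>0$. Lemma \ref{le:radial} and rotation invariance give
\begin{equation}\label{eq:zero}
0=\bZ(q^m,q,\dots,q)=\Big(\sum\nolimits_ic_i\Big)\,\bZ(x_1^{2m},q,\dots,q).
\end{equation}
The last factor is the sum of the terms $\bZ(x_1^{2m},x_{i_2}^2,\dots,x_{i_j}^2)$ over $i_2,\dots,i_j\in\{1,\dots,n\}$. To evaluate such a term, apply \eqref{eq:restr} to
\[
w=\lambda_1x_1^{2m}+\lambda_2x_{i_2}^2+\dots+\lambda_jx_{i_j}^2
\]
on a $j$-dimensional coordinate subspace containing the axes involved. There $\det\Hess w$ is zero if two of the indices $1,i_2,\dots,i_j$ coincide, and equals $2^jm(2m-1)\lambda_1\cdots\lambda_j\,x_1^{2m-2}$ otherwise. So $\bZ(x_1^{2m},q,\dots,q)$ is a positive multiple of $\int_{\R^j}\phi(|x|)\,x_1^{2m-2}\d x$. By \eqref{eq:zero} and polar coordinates,
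\[
\int_0^\infty\phi(r)\,r^{j-1}\,r^{2m-2}\d r=0\qquad\text{for all }m\ge1.
\]
Even polynomials are dense in $C([0,R])$ for each $R>0$, and $\phi$ has compact support. Hence $\phi=0$.

\emph{Step 3: Polynomials.}
Let $\ell_1,\dots,\ell_j$ be affine functions and $m\ge1$. For $\lambda_i\ge0$, the convex function $\sum_i\lambda_i\ell_i^{2m}$ has the form $w\circ P_E$, where $E\in\G(n,j)$ contains the gradients of the $\ell_i$. By \eqref{eq:restr} and Step 2, $\oZ$ vanishes on it. Thus $\bZ(\ell_1^{2m},\dots,\ell_j^{2m})=0$. By Lemma \ref{le:powers} and multilinearity, $\oZ(p)=\bZ(p,\dots,p)=0$ for every convex polynomial $p$. Lemma \ref{le:dense} and continuity give $\oZ=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:had}}
By duality, \eqref{eq:Wdual} and Lemma \ref{le:W}, the functionals in the theorem have the stated properties. It remains to write a given rotation invariant $\oZ\in\VConv(\R^n)$ as $\sum_j\oW^n_{j,\alpha_j}$.

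Decompose $\oZ=\oZ_0+\dots+\oZ_n$ by Theorem \ref{thm:dec}. The decomposition is unique, so each $\oZ_j$ is rotation invariant. Letting $\lambda\to0^+$ in $\oZ_0(v)=\oZ_0(\lambda v)$ shows that $\oZ_0$ is constant, so $\oZ_0=\oW^n_{0,\alpha_0}$ for a suitable $\alpha_0$. For $j\ge1$, put
\[
\alpha_j(t):=\frac1{\kappa_j}\,\oZ_j(v_t)\qquad(t\ge0).
\]
This function is continuous. It has compact support, by a scaling argument as in \cite{CLM0}. Indeed, suppose that $\alpha_j(t_k)\ne0$ for some $t_k\to\infty$, and choose $\lambda_k>0$ with $|\oZ_j(\lambda_kv_{t_k})|=1$. Since $\lambda_kv_{t_k}$ vanishes on $t_kB^n$, these functions converge to $0$, which contradicts the continuity of $\oZ_j$ and $\oZ_j(0)=0$.

By Lemma \ref{le:W}, the valuation $\oZ_j-\oW^n_{j,\alpha_j}$ satisfies the hypotheses of Proposition \ref{prop:unique}. Hence $\oZ_j=\oW^n_{j,\alpha_j}$, which proves the first statement. The second follows from \eqref{eq:VW}, because $\cR^{n-j}$ maps $D^n_j$ onto $C_c([0,\infty))$ by Lemma \ref{le:R}.\qed

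\end{document}
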